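\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\TV}{\operatorname{\mathsf{TV}}}
\newcommand{\tr}{\operatorname{\mathsf{Tr}}}
\newcommand{\err}{\operatorname{\mathsf{err}}}
\newcommand{\dist}{\operatorname{\mathsf{dist}}}
\newcommand{\stress}{\operatorname{\mathsf{stress}}}
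\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal recovery of geometry from the ranks of a kernel matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the inner products or distances among $n$ points pass through an unknown monotone kernel, only their ranks remain. How accurately the ranks determine the points is the basic question of nonmetric multidimensional scaling. We answer it for random points, up to logarithmic factors. For uniform points on the sphere in $\R^d$, the optimal relative error in recovering the inner products is $d/n^3$ when $2\le d\lesssim n/\log n$, and a polynomial-time algorithm attains it. The error jumps to order $1/n$ when $d\ge(1+\delta)n$. For points drawn from an unknown density on a convex domain of fixed dimension, every configuration with the correct ranks is within $O(n^{-3}\log n)$ of the truth up to a similarity, and no estimator improves on $n^{-3}$. The classical guarantee is $(\log n/n)^{1/d}$. Finally, Mao and Wee (2026) showed that ranks lose no power in one testing problem at $d\asymp n^3$. We prove that for all $d\gg n(\log\log n)^2$ the whole spherical matrix can be resimulated from its ranks with vanishing error in total variation. The recovery proofs rest on a rigidity estimate for the sparse and dependent system of near ties among the entries.
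\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Geometry in kernel matrices and their ranks}
Take $n$ independent uniform points on the unit sphere of $\R^d$ and record a function of each pairwise inner product. A large literature asks when such data reveal the points behind them. For dense graphs obtained by thresholding, geometry is detectable up to $d\asymp n^3$ \citep{bder}, which is also where a Wishart matrix turns Gaussian \citep{raczrichey}. Sparse graphs and smooth kernels are now understood over wide ranges of parameters \citep{du1,du2,hunter,maowuxu}.

\citet{maowee} considered an unknown increasing kernel, so that the usable data are the ranks of the inner products. They proved that, for $d\asymp n^3$, ranks are as good as values for testing against independent entries. This concerns one task at one scale. It raises the general question of how much of the geometry the ranks retain.

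We answer this question outside a window of logarithmic width around $d=n$. Scale the inner products to have unit variance. The smallest average error with which they can be recovered from their ranks is
\[
\frac d{n^3}\quad\text{(up to logarithms) if }\ 2\le d\lesssim\frac n{\log n},
\qquad\qquad
\frac1n\quad\text{if }\ d\ge(1+\delta)n .
\]
The second rate is what one gets by replacing each rank with a quantile. The first is far smaller. It is even below the typical gap $n^{-2}$ between consecutive entries. Slightly above $d=n$, we show that the ranks become asymptotically sufficient: the sorted values are then nearly independent of the ranks and can be replaced by a fresh Gaussian sample.

\subsection{Ordinal embedding}
Recovering points from the order of their distances is the problem of nonmetric multidimensional scaling, or ordinal embedding \citep{shepard62,kruskal}. \citet{shepard66} observed in simulations that the order pins down even a modest number of points almost exactly. Consistency was proved by \citet{kvl}. \citet{ariascastro} bounded the error by the Hausdorff distance between the sample and its domain, which is of order $(\log n/n)^{1/d}$ for random points. \citet{ellenbergjain} studied comparisons among triples of points. They showed that on the line a bound of this type is essentially optimal for worst-case point sets, and they examined the rate experimentally in higher dimensions. \citet{jain} give guarantees for noisy comparisons.

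We prove that for random points the true rate is $n^{-3}$ in every fixed dimension, up to one logarithm. The bound holds for every embedding that respects the ranks and requires no knowledge of the sampling density.

\citet{maowee} also point to work of \citet{coda} on rank-based spherical embedding. We know that paper only through their description, and our preliminary quantile estimator may overlap with it.

\subsection{Near ties and spacings}
Here is the reason for the rate. About $\eps n^4$ pairs of entries differ by less than $\eps$. Each such \emph{near tie} forbids a perturbation of size $\eps$ in one direction. The configuration has about $nd$ degrees of freedom, so one expects it to lock at $\eps\asymp d/n^3$. The same count governs reconstruction from quantized measurements \citep{goyal,jacques}, and our lower bound adapts the cell-counting argument used there; see also \citet{jamieson}.

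The upper bound is harder for two reasons. The near ties are determined by the very points that we want to recover, and they outnumber the underlying random variables. Moreover, each one gives only an inequality. We handle the dependence by noting that a near tie involves four points, while each block of the relevant quadratic forms involves at most two. This leaves a free point to supply independence. We handle the inequalities by combining them with explicit nonnegative multipliers.

For sufficiency, we apply the Gaussian Poincar\'e inequality to the spacings of the order statistics. The resulting gradient is controlled by an exact identity that comes from the pairwise independence of spherical inner products.

\paragraph{Notation.}
Put $N=\binom n2$. The letters $e,f$ denote unordered pairs of distinct indices in $[n]$. We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. For a list of vectors $v=(v_i)$, $\|v\|^2=\sum_i|v_i|^2$. Positive constants $c,C$ may change between lines, and $n$ is always assumed large. ``With high probability'' means with probability tending to one as $n\to\infty$.

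\section{Main results}\label{sec:main}

Let $x_1,\dots,x_n$ be independent and uniform on the unit sphere of $\R^d$, with $d\ge2$. Let $X$ be the matrix with these rows, and set
\[
G=XX^\top,\qquad Y_{ij}=\sqrt d\,G_{ij}\quad(i\ne j).
\]
Following \citet{maowee}, we denote the law of $Y=(Y_e)$ by $P_{n,d}$, the law of $N$ independent standard Gaussians by $Q_n$, and the rank of $Y_e$ among all entries by $\Pi(e)\in[N]$. Let $h$ and $H$ be the density and distribution function of a single entry, and let $U_e=H(Y_e)$.

An \emph{estimator} is a function of $\Pi$; the dimension $d$ is known. Its error is
\[
\err_p(\widehat Y)=\Big(\frac1N\sum_e|\widehat Y_e-Y_e|^p\Big)^{1/p},\qquad p=1,2 .
\]
Note that $\err_1\le\err_2$. The natural baseline is the quantile estimator $\widehat Y^0_e=H^{-1}\big(\Pi(e)/(N+1)\big)$.

\begin{proposition}\label{prop:quantile}
For all $d\ge2$, we have $\E\err_1(\widehat Y^0)\le C/n$ and $\E\err_2(\widehat Y^0)^2\le C\log^2n/n^2$.
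\end{proposition}

\noindent The proof is in Appendix~\ref{app:quantile}.

\subsection{Recovery on the sphere}

Our estimator refines the baseline by Gauss--Newton steps on a version of the stress of \citet{kruskal}. Let $\cC$ be the polyhedron of symmetric matrices $\Gamma$ with unit diagonal such that $\Gamma_e\le\Gamma_f$ whenever $\Pi(e)<\Pi(f)$. Put $\eta_m=2^{-m}n^{-1/4}$ and $T=\lceil3\log_2n\rceil$.
\begin{enumerate}[leftmargin=*]
\item Let $\widehat G$ have unit diagonal and off-diagonal entries $\widehat Y^0/\sqrt d$. Choose $Z_0\in\R^{n\times d}$ minimizing $\|Z_0Z_0^\top-\widehat G\|_F$.
\item For $m=0,\dots,T-1$, set $Z_{m+1}=Z_m+W$, where $W$ solves
\begin{equation}\label{eq:step}
\min_{\|W\|_F\le\eta_m,\ \Gamma\in\cC}\ \big\|Z_mZ_m^\top+WZ_m^\top+Z_mW^\top-\Gamma\big\|_F
\end{equation}
to additive accuracy $\eta_m^2$.
\item Output $\widehat Y_e=\sqrt d\,(Z_TZ_T^\top)_e$.
\end{enumerate}
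This consists of one eigendecomposition and $O(\log n)$ convex programs, so it runs in polynomial time.

\begin{theorem}\label{thm:low}
There are absolute constants $c,C>0$ such that the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $2\le d\le cn/\log n$, then with high probability
\[
\err_2(\widehat Y)\le C\,\frac{d\log^2n}{n^3}.
\]
If $d\le n^{1-\delta}$ for a fixed $\delta>0$, the bound improves to $C_\delta\,d\log n/n^3$.
\item If $2\le d\le cn$, then every estimator has $\err_1\ge c\,d/n^3$ with probability at least $1/2$.
\end{enumerate}
\end{theorem}

Once the dimension exceeds the number of points, the baseline cannot be improved.

\begin{theorem}\label{thm:high}
Fix $\delta>0$. If $d\ge(1+\delta)n$, then every estimator has $\err_1\ge c_\delta/n$ with probability at least $1/2$.
\end{theorem}

Thus the optimal error grows by a factor of nearly $n$ between $d\asymp n/\log n$ and $d=(1+\delta)n$. We do not determine the rate inside this window, and we do not know whether the logarithms in Theorem~\ref{thm:low} can be removed. The upper bound is proved in Section~\ref{sec:sphere}, and both lower bounds in Appendix~\ref{app:lower}.

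\subsection{Ordinal embedding in Euclidean domains}

In this subsection $d\ge1$ is fixed and $\Omega\subset\R^d$ is bounded, open and convex. The points $x_1,\dots,x_n$ are independent with a density $\varrho$ on $\Omega$ that is bounded away from zero and infinity. A configuration $z_1,\dots,z_n\in\R^d$ is an \emph{ordinal embedding} if
\[
|x_i-x_j|<|x_k-x_l|\quad\Longrightarrow\quad|z_i-z_j|<|z_k-z_l| .
\]
Ranks are unchanged by similarities $S$, that is, compositions of isometries and dilations. We therefore use the loss
\[
\operatorname{\mathsf{loss}}(z)=\inf_S\Big(\frac1n\sum_i|Sz_i-x_i|^2\Big)^{1/2}.
\]

\begin{theorem}\label{thm:euclid}
There are constants $c,C>0$, depending only on $\Omega$ and $\varrho$, such that the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item With high probability, every ordinal embedding $z$ satisfies $\operatorname{\mathsf{loss}}(z)\le Cn^{-3}\log n$.
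\item Every configuration computed from the ranks of the distances has loss at least $cn^{-3}$ with probability at least $1/2$.
\end{enumerate}
\end{theorem}

In particular, the largest displacement of a single point is $O(n^{-5/2}\log n)$. The theorem does not address the cost of finding an embedding. Part (i) is proved in Section~\ref{sec:euclid}, and part (ii) in Appendix~\ref{app:lower}.

\subsection{Sufficiency of ranks in high dimensions}

Return to the sphere. Draw $N$ independent standard Gaussians, independently of $Y$, and let $Y^*_e$ be the $\Pi(e)$-th smallest of them. This construction uses only the ranks. It does not use $d$.

\begin{theorem}\label{thm:suff}
For $d\ge2n$ and $Y\sim P_{n,d}$,
\[
\TV\big(\mathcal L(Y^*),P_{n,d}\big)\le C\Big(\frac{n+\log d}{d}\Big)^{1/4}\sqrt{\log\log d}.
\]
\end{theorem}

The proof is in Section~\ref{sec:suff}. For $d<n$ the distance equals one, because $G$ is singular while $Y^*$ has a density. So the range $d\gg n(\log\log n)^2$ in which the bound vanishes is optimal up to the iterated logarithms. Efficiency of ranks is a classical theme for local alternatives \citep{hajek,hoff}. Here $P_{n,d}$ may be far from $Q_n$.

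\begin{corollary}\label{cor:kernel}
Suppose that we observe $(\kappa(Y_e))_e$ for an unknown strictly increasing $\kappa$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The matrix $Y$ can be recovered in polynomial time with the errors given in Proposition~\ref{prop:quantile} and Theorem~\ref{thm:low}(i).
\item Let $d_n\gg n(\log\log n)^2$. For every statistic of $Y$ there is a randomized statistic of the observation, not depending on $\kappa$, whose law is the same under $Q_n$ and is within $o(1)$ in total variation under $P_{n,d}$, uniformly in $d\ge d_n$.
\end{enumerate}
\end{corollary}

\begin{proof}
The observation determines $\Pi$. For (ii), apply the statistic to $Y^*$, and note that $Y^*\sim Q_n$ when $Y\sim Q_n$.
\end{proof}

Part (ii) covers detection, tests between two dimensions, and estimation of $d$. At $d\asymp n^3$ it recovers the equality of the optimal testing errors for ranks and for values proved by \citet{maowee}.

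\section{Proofs of main results}

Section~\ref{sec:ties} contains two lemmas on near ties. They are applied to the sphere in Section~\ref{sec:sphere} and to Euclidean domains in Section~\ref{sec:euclid}. Section~\ref{sec:suff} is independent of these. Standard facts are collected in Appendix~\ref{app:classical}.

\subsection{Concentration for near ties}\label{sec:ties}

\begin{lemma}\label{lem:codegree}
Let $x_1,\dots,x_n$ be independent, and let $\cR$ be a random family of four-element subsets of $[n]$. Suppose that the membership of each set is determined by its four points and has conditional probability at most $C_0\eps$ given any three of them. There is $C_1=C_1(C_0)$ such that, with probability at least $1-n^{-25}$, any two vertices lie in at most $M$ members of $\cR$, where
\[
M=C_1\log n\ \text{ if }\eps n^2\le\log n,\qquad M=C_1/\delta\ \text{ if }\eps n^2\le n^{-\delta}\text{ for a fixed }\delta\in(0,1).
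\]
\end{lemma}

\begin{proof}
Fix two vertices and condition on their points. Consider the graph of all pairs that complete them to a member of $\cR$. A given star or matching with $m$ edges is present with probability at most $(C_0\eps)^m$. Hence some degree reaches $60$ with probability at most $n(C_0n\eps)^{60}\le n^{-29}$. A matching of size $m$ exists with probability at most $(C_0\eps n^2)^m/m!$. This is below $n^{-29}$ when $m$ is a large multiple of $\log n$ in the first case, or of $1/\delta$ in the second. Outside these events the graph has at most $120m$ edges. Take a union bound over the two vertices.
\end{proof}

\begin{lemma}\label{lem:bernstein}
Let $K,m\ge1$ and $\mu\ge Km\log n$. Let $(A_l,B_l)$ be at most $n$ independent pairs of random matrices with a common number of columns, at most $n^2$, where $A_l$ and $B_l$ have equally many rows. Suppose that $\|A_l\|^2\vee\|B_l\|^2$ is always at most $n^5$, and is at most $m$ with probability at least $1-n^{-10}$. Suppose also that $\|\E A_l^\top A_l\|\vee\|\E B_l^\top B_l\|\le C_0\mu/n$. Then, with probability at least $1-n^{-8}$,
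\[
\Big\|\sum_l\big(A_l^\top B_l-\E A_l^\top B_l\big)\Big\|\le C\mu/\sqrt K,\qquad C=C(C_0).
\]
\end{lemma}

\begin{proof}
Let $T_l=A_l^\top B_l\,\1\{\|A_l\|^2\vee\|B_l\|^2\le m\}$. The truncation changes the sum with probability at most $n^{-9}$, and changes its mean by at most $n^{-4}$. We have $\|T_l\|\le m$, $T_l^\top T_l\preceq mB_l^\top B_l$ and $T_lT_l^\top\preceq mA_l^\top A_l$. So the variance parameter in the matrix Bernstein inequality \eqref{eq:bernstein} is at most $C_0m\mu$. With probability $1-n^{-9}$, the deviation is therefore at most $C(\sqrt{m\mu\log n}+m\log n)\le C\mu/\sqrt K$.
\end{proof}

\subsection{Proofs for recovery on the sphere}\label{sec:sphere}

We will choose absolute constants $\theta$ small, then $b$ large, then $K$ large. Let $C_1$ be given by Lemma~\ref{lem:codegree} with $C_0=2$. Put $M=C_1\log n$, or $M=2C_1/\delta$ when $d\le n^{1-\delta}$, and define
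\[
\mu=KdM\log n,\qquad\eps=\mu/n^3 .
\]
If $d\le n/(KC_1\log n)$, then $\eps$ satisfies the corresponding condition of Lemma~\ref{lem:codegree}. The heart of the proof is the following rigidity estimate.

\begin{proposition}\label{prop:rigid}
With high probability, for all $\Gamma\in\cC$ and all $V\in\R^{n\times d}$ such that $X^\top V$ is symmetric,
\[
\|V\|_F\le C\sqrt n\,\eps+C\,\big\|\Gamma-G-VX^\top-XV^\top\big\|_F .
\]
\end{proposition}

We first describe the near ties to be used. Call a pair $e$ \emph{central} if $U_e\in[\theta,1-\theta]$. Split $[n]$ into four blocks of nearly equal size. Let $I$ be the union of two blocks, and let $J,J'$ be the other two. There are six choices of $I$, and every pair lies inside $I$ for at least one of them. For a given choice, define the set of \emph{rows}
\[
\cR=\big\{(e,f):\ e\subset I\text{ central},\ f=\{k,l\},\ k\in J,\ l\in J',\ |U_e-U_f|\le\eps\big\}.
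\]
Give each row the sign $s=\operatorname{sign}(U_f-U_e)$, and put $q=2\eps|J||J'|\ge\mu/(10n)$.

A list $t=(t_i)$ is \emph{tangent} if $t_i\perp x_i$ for all $i$. For such $t$, write
\[
\Delta_{ij}=\sqrt d\,\big(\ip{t_i}{x_j}+\ip{x_i}{t_j}\big),\qquad\tau_i=|t_i|,\qquad\tau_{ij}=\tau_i+\tau_j .
\]

\begin{lemma}\label{lem:rows}
With high probability, the following hold for all six choices of $I$ and all tangent $t$. The constants do not depend on $\theta$, $b$ or $K$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Each pair of vertices lies in at most $M$ rows, each vertex lies in at most $C\mu$ rows, and $\sum_\cR(\tau_e^2+\Delta_e^2+\Delta_f^2)\le C\mu\|t\|^2$.
\item Each of the quantities
\[
\sum_\cR\Delta_e^2-q\sum_{e\subset I\ \mathrm{central}}\Delta_e^2,\qquad
\sum_\cR\Delta_e\Delta_f,\qquad\sum_\cR s\,\tau_e\Delta_e,\qquad\sum_\cR s\,\tau_e\Delta_f
\]
is at most $CK^{-1/2}\mu\|t\|^2$ in absolute value.
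\item $\sum_\cR(|\Delta_e|-b\tau_e)_+^2\le C(\mathrm e^{-cb^2}+K^{-1})\mu\|t\|^2$.
\item $\sum_{e\ \mathrm{not\ central}}\Delta_e^2\le C\theta n\|t\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following description repeatedly. Given $x_i$, the variable $U_{ij}$ is uniform on $[0,1]$, and
\begin{equation}\label{eq:polar}
x_j=G_{ij}x_i+(1-G_{ij}^2)^{1/2}\,\omega_{ij},
\end{equation}
where $\omega_{ij}$ is uniform on the unit sphere of $x_i^\perp$ and independent of $U_{ij}$. In particular, Lemma~\ref{lem:codegree} applies with $C_0=2$. This gives the first claim of (a).

\emph{Parts (a) and (b).} Condition on all points outside $J'$. Consider the Euclidean space of lists $\zeta=(t_i,\tau_i)_{i\in I\cup J}$, where $t_i\perp x_i$ and the $\tau_i$ are now free real numbers. To a row $r=(e,\{k,l\})$ we attach four linear functionals of $\zeta$:
\begin{equation}\label{eq:functionals}
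\Delta_e,\qquad s\,\tau_e,\qquad\sqrt d\,\ip{t_k}{x_l},\qquad\tau_k .
\end{equation}
Pick two of these four types, possibly equal, and call them $\alpha_r$ and $\beta_r$. For $l\in J'$, let $A_l$ and $B_l$ be the matrices with rows $\alpha_r$ and $\beta_r$, as $r$ ranges over the rows containing $l$. They are functions of $x_l$, so they are conditionally independent over $l$.

We check the hypotheses of Lemma~\ref{lem:bernstein}. Each functional satisfies $\alpha_r(\zeta)^2\le2d\sum_{i\in r\setminus\{l\}}|\zeta_i|^2$. Hence $\|A_l\|^2\le n^5$ always, and $\|A_l\|^2\le2dM$ whenever every other vertex shares at most $M$ rows with $l$. By Lemma~\ref{lem:codegree} and Markov's inequality, outside an event of probability $n^{-14}$ this has conditional probability at least $1-n^{-10}$ for every $l$.

Next fix a central pair $e\subset I$ and $k\in J$. Then $(e,\{k,l\})$ is a row of either given sign with conditional probability exactly $\eps$. By \eqref{eq:polar},
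\[
\E\big[\ip{t_k}{x_l}\mid U_{kl}\big]=0,\qquad\E\big[d\ip{t_k}{x_l}^2\mid U_{kl}\big]\le2|t_k|^2 .
\]
Also, by \eqref{eq:cov}, with high probability the conditioned points satisfy $\sum_{e\subset I}\Delta_e^2\le4n\|\zeta\|^2$ for all $\zeta$. These facts give
\[
\E\sum_{r\ni l}\alpha_r(\zeta)^2\le C\eps n^2\|\zeta\|^2=C(\mu/n)\|\zeta\|^2
\]
for each of the four types.

Lemma~\ref{lem:bernstein} now shows that $\sum_\cR\alpha_r(\zeta)\beta_r(\zeta)$ is within $CK^{-1/2}\mu\|\zeta\|^2$ of its conditional mean, for all $\zeta$ simultaneously. The means are as follows.
\begin{itemize}[leftmargin=*]
\item If $\alpha=\beta$, the mean is at most $C\mu\|\zeta\|^2$. For $\Delta_e$ it equals $q\sum_{e\subset I\text{ central}}\Delta_e^2$.
\item For the product of $s\tau_e$ and $\Delta_e$, the mean is zero because the two signs are equally likely.
\item For the product of $\sqrt d\ip{t_k}{x_l}$ with $\Delta_e$ or with $s\tau_e$, the mean is zero by the symmetry of $\omega_{kl}$.
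\end{itemize}
Exchanging $J$ and $J'$ gives the same bounds for $\sqrt d\ip{x_k}{t_l}$, the other half of $\Delta_f$, and for $\tau_l$. Taking $\tau$ to be a coordinate vector bounds the number of rows containing a vertex. Taking $\tau_i=|t_i|$ gives the rest of (a), and (b).

\emph{Parts (c) and (d).} Let $\omega_j$ be independent and uniform on the unit sphere of a hyperplane in $\R^d$, and let $0\le w_j\le\bar w$ be fixed weights. We claim that for each fixed $b\ge0$, with probability at least $1-n^{-3}$, every unit vector $u$ in the hyperplane satisfies
\begin{equation}\label{eq:clip}
\sum_jw_j\big(\sqrt d\,|\ip u{\omega_j}|-b\big)_+^2\le C\mathrm e^{-cb^2}\sum_jw_j+C\bar w(d+\log n).
\end{equation}
The left side is convex in $u$, and the unit ball lies in twice the convex hull of a $1/2$-net with at most $5^d$ points. It therefore suffices to bound $\sum_jw_j\xi_j$, where $\xi_j=(2\sqrt d|\ip u{\omega_j}|-b)_+^2$ and $u$ belongs to the net. Sub-Gaussian tails give $\E\mathrm e^{c\xi_j}\le1+C\mathrm e^{-cb^2}$. By Jensen's inequality,
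\[
\E\exp\Big(\frac c{\bar w}\sum_jw_j\xi_j\Big)\le\exp\Big(\frac{C\mathrm e^{-cb^2}}{\bar w}\sum_jw_j\Big).
\]
Markov's inequality and a union bound prove \eqref{eq:clip}.

For (c), fix $i\in I$. Condition on $x_i$, on $(U_{ij})_{j\in I}$, and on the points outside $I$. This fixes the number $w_j$ of rows with $e=\{i,j\}$, while the $\omega_{ij}$ remain independent and uniform. On the event in (a), we have $\max_jw_j\le M$ and $\sum_jw_j\le C\mu$. Apply \eqref{eq:clip} with $u=t_i/\tau_i$ and sum over $i$, using
\[
(|\Delta_{ij}|-b\tau_{ij})_+\le\big(\sqrt d|\ip{t_i}{\omega_{ij}}|-b\tau_i\big)_++\big(\sqrt d|\ip{t_j}{\omega_{ji}}|-b\tau_j\big)_+
\]
and $M(d+\log n)\le2\mu/K$.

For (d), apply \eqref{eq:clip} in the same way with $b=0$ and $w_j=\1\{\{i,j\}\text{ is not central}\}$. With high probability $\sum_jw_j\le3\theta n$ for every $i$, and $d+\log n\le\theta n$ for large $n$.
\end{proof}

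\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Work on the events of Lemma~\ref{lem:rows} and \eqref{eq:cov}. Put $E=\Gamma-G-VX^\top-XV^\top$. Write the rows of $V$ as $t_i+\gamma_ix_i$ with $t$ tangent. Since $\Gamma$ and $G$ have the same diagonal, $2\gamma_i=-E_{ii}$, and so $|\gamma|\le\|E\|_F$. Off the diagonal,
\[
\sqrt d\,(\Gamma-G)=\Delta+R,\qquad R_{ij}=(\gamma_i+\gamma_j)Y_{ij}+\sqrt d\,E_{ij}.
\]
For each row we have $s(\Gamma_f-\Gamma_e)\ge0$, because $\Gamma\in\cC$. By \eqref{eq:iso1}, $|Y_e-Y_f|\le C_\theta\eps$. Therefore
\begin{equation}\label{eq:onesided}
s(\Delta_e-\Delta_f)\le C_\theta\eps+|R_e|+|R_f| .
\end{equation}
In every row, $|Y_e|$ and $|Y_f|$ are at most $C_\theta$. Since $dM\le\mu$, Lemma~\ref{lem:rows}(a) gives
\begin{equation}\label{eq:R}
\sum_\cR(R_e^2+R_f^2)\le C_\theta\mu|\gamma|^2+CdM\|E\|_F^2\le C_\theta\mu\|E\|_F^2 .
\end{equation}

We now combine the inequalities \eqref{eq:onesided}. Let $\Delta_e-z_e$ be the point of $[-b\tau_e,b\tau_e]$ closest to $\Delta_e$, so that $|z_e|=(|\Delta_e|-b\tau_e)_+$. The multiplier $b\tau_e+s(\Delta_e-z_e)$ lies in $[0,2b\tau_e]$. Multiply \eqref{eq:onesided} by it and sum over rows to get
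\[
\sum_\cR\big(bs\tau_e+\Delta_e-z_e\big)(\Delta_e-\Delta_f)\le2b\sum_\cR\tau_e\big(C_\theta\eps+|R_e|+|R_f|\big).
\]
On the left, use Lemma~\ref{lem:rows}(b) for the terms without $z_e$, and use (a), (c) and Cauchy--Schwarz for the rest. On the right, use (a), \eqref{eq:R}, and $|\cR|\le C\mu n$. Sum over the six choices of $I$ and divide by $\mu$. This yields
\begin{equation}\label{eq:combined}
\frac1{10n}\sum_{e\text{ central}}\Delta_e^2\le C\Big(\frac{b+1}{\sqrt K}+\mathrm e^{-cb^2}\Big)\|t\|^2+C_{\theta,b}\|t\|\big(\sqrt n\,\eps+\|E\|_F\big).
\end{equation}

It remains to bound the left side from below. Since $X^\top V$ is symmetric,
\[
\|VX^\top+XV^\top\|_F^2=2\|VX^\top\|_F^2+2\|X^\top V\|_F^2\ge(n/d)\|V\|_F^2 .
\]
Removing the radial parts $\gamma_ix_i$ from $V$ changes this matrix by at most $2\|X\||\gamma|$ in Frobenius norm, and makes its diagonal zero. Hence $\sum_e\Delta_e^2\ge\frac n4\|V\|_F^2-Cn|\gamma|^2$. By Lemma~\ref{lem:rows}(d) and $\|t\|\le\|V\|_F$, the left side of \eqref{eq:combined} is at least
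\[
\Big(\frac1{40}-C\theta\Big)\|V\|_F^2-C\|E\|_F^2 .
\]
Choosing $\theta$, $b$ and $K$ in this order gives $\|V\|_F^2\le C\|E\|_F^2+C\|V\|_F(\sqrt n\eps+\|E\|_F)$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}(i)]
For $Z\in\R^{n\times d}$, define
\[
\dist(Z)=\min_{O\text{ orthogonal}}\|ZO-X\|_F,\qquad\stress(Z)=\min_{\Gamma\in\cC}\|ZZ^\top-\Gamma\|_F .
\]
For the optimal $O$, the matrix $V=ZO-X$ has $X^\top V$ symmetric. Also $ZZ^\top=G+VX^\top+XV^\top+VV^\top$. Proposition~\ref{prop:rigid} thus gives $\dist(Z)\le C(\sqrt n\eps+\stress(Z)+\dist(Z)^2)$. So there is an absolute constant $C_2\ge1$ such that
\begin{equation}\label{eq:errorbound}
\dist(Z)\le C_2\big(\sqrt n\,\eps+\stress(Z)\big)\qquad\text{whenever }\dist(Z)\le1/C_2 .
\end{equation}

By Proposition~\ref{prop:quantile} and Markov's inequality, with high probability
\[
\|Z_0Z_0^\top-G\|_F^2\le4\|\widehat G-G\|_F^2\le\log^3n/d .
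\]
Then \eqref{eq:procrustes} and \eqref{eq:cov} give $\dist(Z_0)^2\le C\log^3n/n\le\eta_0^2$.

Put $a=2C_2\sqrt n\eps$, and note that $\eta_T<a\le\eta_0$. Suppose that $\dist(Z_m)\le\eta_m$ and $\eta_{m+1}\ge a$. For a suitable orthogonal $O$, the pair $W=XO^\top-Z_m$, $\Gamma=G$ is feasible in \eqref{eq:step} and has value $\|WW^\top\|_F\le\eta_m^2$. So the computed step has value at most $2\eta_m^2$. It follows that $\stress(Z_{m+1})\le3\eta_m^2$ and $\dist(Z_{m+1})\le2\eta_m$. By \eqref{eq:errorbound},
\[
\dist(Z_{m+1})\le a/2+3C_2\eta_m^2\le\eta_{m+1}.
\]
By induction, some $m<T$ satisfies $\dist(Z_m)\le\eta_m<2a$. The later steps have total length at most $2\eta_m$, so $\dist(Z_T)\le6a$. Finally,
\[
\err_2(\widehat Y)\le\frac{C\sqrt d}{n}\big(\|X\|+\dist(Z_T)\big)\dist(Z_T)\le C\eps .
\]
The two choices of $M$ give the two stated bounds.
\end{proof}

\subsection{Proofs for Euclidean domains}\label{sec:euclid}

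Constants now depend on $\Omega$ and $\varrho$. Let $\mu=K\log n$ and $\eps=\mu/n^3$. A \emph{row} is an ordered quadruple $r=(i,j,k,l)$ of distinct indices with
\[
0<|x_i-x_j|-|x_k-x_l|\le\eps .
\]
For $v\in(\R^d)^n$, put
\[
\ell_r=\ip{v_i-v_j}{x_i-x_j}-\ip{v_k-v_l}{x_k-x_l},\qquad\tau_r=|v_i|+|v_j|+|v_k|+|v_l| .
\]
Let $\cS$ be the space of infinitesimal similarities. These are the lists $v_i=a+(\alpha I+W)x_i$ with $a\in\R^d$, $\alpha\in\R$ and $W$ antisymmetric. We need two ingredients, both proved in Appendix~\ref{app:euclid}. The first replaces Lemma~\ref{lem:rows}.

\begin{proposition}\label{prop:euclidrows}
There are constants $c_1,C>0$ such that, for every sufficiently large fixed $K$, with high probability all $v$ satisfy
\[
\sum_r\tau_r^2\le C\mu\|v\|^2,\qquad\Big|\sum_r\tau_r\ell_r\Big|\le\frac{C\mu}{\sqrt K}\|v\|^2,
\]
and all $v\perp\cS$ satisfy $\sum_r\ell_r^2\ge c_1\mu\|v\|^2$.
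\end{proposition}

The second is the consistency theorem of \citet{kvl} and \citet{ariascastro}. We include a short proof for our setting.

\begin{lemma}\label{lem:consistency}
Almost surely, $\sup_z\inf_S\max_i|Sz_i-x_i|\to0$, where the supremum is over all ordinal embeddings of $x_1,\dots,x_n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}(i)]
Let $z$ be an ordinal embedding. By Lemma~\ref{lem:consistency}, we may assume that $\max_i|z_i-x_i|=o(1)$, uniformly in $z$. The empirical covariance of the $x_i$ is bounded below. Hence $\sum_i|z_i-Sx_i|^2$ is minimized by a similarity $S$ within $o(1)$ of the identity. Replace $z$ by $S^{-1}z$ and put $v_i=z_i-x_i$. Then $\max_i|v_i|=o(1)$, and the first-order condition for the minimum gives $v\perp\cS$.

Let $D$ be the diameter of $\Omega$. For each row we have $|z_i-z_j|^2>|z_k-z_l|^2$. Expanding the squares gives
\[
-\ell_r\le D\eps+\tau_r^2/2 .
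\]
Multiply by $D\tau_r-\ell_r$, which lies in $[0,2D\tau_r]$, and sum over rows:
\[
\sum_r\ell_r^2-D\sum_r\tau_r\ell_r\le2D^2\eps\sum_r\tau_r+D\sum_r\tau_r^3 .
\]
By Proposition~\ref{prop:euclidrows}, the left side is at least $c_1\mu\|v\|^2/2$ once $K$ is large. The first bound in that proposition, applied to a list of unit vectors, shows that there are at most $C\mu n$ rows. So the right side is at most $C\eps\mu\sqrt n\|v\|+o(1)\mu\|v\|^2$. Therefore $\|v\|\le C\sqrt n\,\eps$.
\end{proof}

\subsection{Proof of sufficiency}\label{sec:suff}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
We may assume that $\beta=\sqrt{(n+\log d)/d}$ is below a small absolute constant. Let $Q$ be the law of $N$ independent variables with density $h$. Write $P=P_{n,d}$ and $L=\dd P/\dd Q$. By \eqref{eq:density}, $L$ is twice continuously differentiable on $(-\sqrt d,\sqrt d)^N$. Its first two derivatives vanish where $L=0$. Elsewhere,
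\begin{equation}\label{eq:logL}
\log L=\frac{d-n-1}2\log\det G-\frac{d-3}2\sum_e\log\Big(1-\frac{Y_e^2}d\Big)+\text{const}.
\end{equation}

Under $Q$, the ranks are independent of the order statistics. Suppose that $Y^*$ were built from a sample with density $h$ instead of a Gaussian sample. Its density with respect to $Q$ would then be $\E_Q[L\mid\Pi]$. By the Gaussian logarithmic Sobolev inequality, the relative entropy of $h$ with respect to the standard Gaussian is at most
\[
\frac12\E\Big(\frac{Y_e^3-3Y_e}{d-Y_e^2}\Big)^2\le\frac C{d^2}.
\]
By Pinsker's inequality, changing the sample costs at most $Cn/d$ in total variation. It therefore suffices to bound $\E_Q|L-\E_Q[L\mid\Pi]|$.

\emph{Step 1: a Poincar\'e inequality for the order statistics.} We use the gamma representation of uniform spacings, a standard route to functional inequalities for Dirichlet laws \citep[cf.][]{stannat}. Let $g_1,\dots,g_{N+1}$ be independent standard Gaussian vectors in $\R^2$. Put $E_m=|g_m|^2/2$ and $\Sigma=\sum_mE_m$. Under $Q$, the sorted values of $(U_e)$ can be represented as
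\[
U_{(r)}=(E_1+\dots+E_r)/\Sigma ,
\]
and they are independent of $\Sigma$. For fixed $\Pi$, regard $L$ as a function of $g=(g_m)$. Define
\[
\phi_u(y)=\frac{\1\{H(y)>u\}-H(y)}{h(y)},\qquad S(u)=\sum_e\phi_u(Y_e)\,\partial_e\log L,
\]
where $\partial_e=\partial/\partial Y_e$. Since $\partial U_{(r)}/\partial E_m=(\1\{m\le r\}-U_{(r)})/\Sigma$, we have $\partial\log L/\partial E_m=S(u)/\Sigma$ for all $u$ in the $m$-th spacing. That spacing has length $E_m/\Sigma$. Hence
\[
|\nabla_g\log L|^2=2\sum_mE_m\Big(\frac{\partial\log L}{\partial E_m}\Big)^2=\frac2\Sigma\int_0^1S(u)^2\dd u .
\]
The function $L$ is $C^1$ in $g$ outside $\{g_1=0\}\cup\{g_{N+1}=0\}$. Apply \eqref{eq:pisier} for each $\Pi$ and use $\E\Sigma^{-1}=1/N$. This gives
\begin{equation}\label{eq:poincare}
\E_Q\big|L-\E_Q[L\mid\Pi]\big|\le\frac C{\sqrt N}\,\E_P\Big(\int_0^1S(u)^2\dd u\Big)^{1/2}.
\end{equation}

\emph{Step 2: an identity from pairwise independence.} Let $\phi$ be bounded and measurable, with compact support in $(-\sqrt d,\sqrt d)$. Any two entries of $Y$ are independent under $P$. So integrating $L$ against $Q$ in all coordinates other than $e$ and $f$ gives the constant one. This also holds when $e=f$. Differentiating under the integral gives
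\[
\E_Q[\phi(Y_e)\phi(Y_f)\,\partial_e\partial_fL]=0 .
\]
Now $\partial_e\partial_fL/L=\partial_e\partial_f\log L+\partial_e\log L\,\partial_f\log L$. Let $\Phi$ be the symmetric matrix with entries $\phi(Y_e)$ and zero diagonal, and let $\lambda\le1$ be the smallest eigenvalue of $G$. Using \eqref{eq:logL},
\begin{align}
\E_P\Big(\sum_e\phi(Y_e)\partial_e\log L\Big)^2
&=-\sum_{e,f}\E_P\big[\phi(Y_e)\phi(Y_f)\,\partial_e\partial_f\log L\big]\notag\\
&=\E_P\Big[\frac{d-n-1}{2d}\tr(G^{-1}\Phi G^{-1}\Phi)-\sum_e\frac{(d-3)(d+Y_e^2)}{(d-Y_e^2)^2}\phi(Y_e)^2\Big]\notag\\
&\le\E_P\Big[(\lambda^{-2}-1)\sum_e\phi(Y_e)^2\Big].\label{eq:identity}
\end{align}

\emph{Step 3: conclusion.} Put $u_e=\min(U_e,1-U_e)$. By \eqref{eq:iso2},
\[
j_e:=\int_0^1\phi_u(Y_e)^2\dd u=\frac{U_e(1-U_e)}{h(Y_e)^2}\le\frac C{u_e\log(1/u_e)} .
\]
Split $S=S_1+S_2$, where $S_1$ contains the terms with $u_e\ge d^{-10}$. On that event $j_e\le Cd^{10}$, and $\E[j_e;u_e\ge d^{-10}]\le C\log\log d$. By \eqref{eq:lambdamin}, we have $\lambda^{-2}-1\le C\beta$ outside an event of probability $2d^{-40}$. By \eqref{eq:inverse}, $\E\lambda^{-4}\le Cn^4$. Integrating \eqref{eq:identity} over $u$ therefore gives
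\[
\frac1N\,\E_P\int_0^1S_1(u)^2\dd u\le C\beta\log\log d+Cd^{10}n^2d^{-20}\le C\beta\log\log d .
\]

For $S_2$, note that
\[
\partial_{ij}\log L=\frac{d-n-1}{\sqrt d}(G^{-1})_{ij}+\frac{(d-3)Y_{ij}}{d-Y_{ij}^2}.
\]
Both $|(G^{-1})_{ij}|$ and $(1-G_{ij}^2)^{-1}$ are at most $(G^{-1})_{ii}+(G^{-1})_{jj}$. So \eqref{eq:inverse} gives $\E_P|\partial_e\log L|^4\le Cd^2$. The triangle inequality in $L^2(\dd u)$ and H\"older's inequality yield
\[
\frac1{\sqrt N}\E_P\Big(\int_0^1S_2(u)^2\dd u\Big)^{1/2}\le C\sqrt{Nd}\,\Big(\E[j_e^{2/3};u_e<d^{-10}]\Big)^{3/4}\le Cn\,d^{-2}.
\]
Substituting both estimates into \eqref{eq:poincare} completes the proof.
\end{proof}

\appendix

\section{Classical facts}\label{app:classical}

\paragraph{Spherical inner products.}
The density $h$ is proportional to $(1-y^2/d)^{(d-3)/2}$ on $|y|<\sqrt d$. It has unit variance and sub-Gaussian tails, uniformly in $d$. By \eqref{eq:polar}, entries of $Y$ indexed by the edges of a forest are independent. For $0<u\le1/2$,
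\begin{align}
h(H^{-1}(u))&\ge cu&&(d\ge2),\label{eq:iso1}\\
h(H^{-1}(u))&\ge cu\sqrt{\log(1/u)}&&(d\ge6),\label{eq:iso2}
\end{align}
and the same bounds hold at $1-u$. For \eqref{eq:iso1}, note that $h(0)\ge c$. If $d=2$ then $h\ge h(0)$. If $d\ge3$ then $h$ is log-concave, so $h\circ H^{-1}$ is concave. Inequality \eqref{eq:iso2} is the isoperimetric inequality of \citet{bakryledoux}, which applies because $(-\log h)''\ge1/2$.

\paragraph{The Gram matrix.}
If $d=o(n)$, then with high probability \citep[Theorem~4.6.1]{vershynin}
\begin{equation}\label{eq:cov}
\frac n{2d}I\preceq X^\top X\preceq\frac{2n}dI .
\end{equation}
For every $Z\in\R^{n\times d}$ \citep[Lemma~5.4]{tu},
\begin{equation}\label{eq:procrustes}
\min_{O\text{ orthogonal}}\|ZO-X\|_F^2\le\frac{2\,\|ZZ^\top-XX^\top\|_F^2}{\lambda_{\min}(X^\top X)} .
\end{equation}

Now let $d\ge(1+\delta)n$. Then $Y$ has density \citep[Section~5.1]{muirhead}
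\begin{equation}\label{eq:density}
p(Y)\propto\det(G)^{(d-n-1)/2}\,\1\{G\succ0\},
\end{equation}
which is compactly supported and is $C^2$ on $\R^N$ for large $n$. The rows of $X$ are the normalized rows of a Gaussian matrix. By the singular value bounds of \citet{davidson}, for $0<s<\sqrt d-\sqrt n$ the smallest eigenvalue $\lambda$ of $G$ satisfies
\begin{equation}\label{eq:lambdamin}
\Pp\bigg(\lambda<\Big(\frac{\sqrt d-\sqrt n-s}{\sqrt d+\sqrt n+s}\Big)^2\bigg)\le2\mathrm e^{-s^2/2}.
\end{equation}
The variable $1/(G^{-1})_{11}$ is the squared distance from $x_1$ to the span of the other points. It has the $\mathrm{Beta}(\frac{d-n+1}2,\frac{n-1}2)$ law. Since $\lambda^{-1}\le\tr G^{-1}$, we obtain
\begin{equation}\label{eq:inverse}
\E(G^{-1})_{11}^4\le C_\delta,\qquad\E\lambda^{-4}\le C_\delta n^4 .
\end{equation}

\paragraph{Three inequalities.}
Let $T_l$ be independent centered $k\times k$ matrices with $\|T_l\|\le m$, and let $\sigma^2=\|\sum_l\E T_lT_l^\top\|\vee\|\sum_l\E T_l^\top T_l\|$. Then \citep[Theorem~1.6]{tropp}
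\begin{equation}\label{eq:bernstein}
\Pp\Big(\Big\|\sum_lT_l\Big\|\ge u\Big)\le2k\exp\Big(-\frac{u^2/2}{\sigma^2+mu/3}\Big).
\end{equation}
For a standard Gaussian vector $g$ and an integrable $C^1$ function $F$ \citep{pisier},
\begin{equation}\label{eq:pisier}
\E|F(g)-\E F(g)|\le\sqrt{\pi/2}\;\E|\nabla F(g)| .
\end{equation}
The proof integrates along the path $g\cos\alpha+g'\sin\alpha$, with $g'$ an independent copy of $g$. It remains valid when $F$ is $C^1$ only outside finitely many subspaces of codimension two, since almost every such path avoids them. Finally, $m\ge k$ polynomials of degree at most two in $k$ real variables have at most $(8\mathrm em/k)^k$ strict sign patterns \citep{warren}.

\section{The quantile estimator}\label{app:quantile}

\begin{proof}[Proof of Proposition~\ref{prop:quantile}]
Fix $e$. Put $u=\min(U_e,1-U_e)$ and $\widehat U=\Pi(e)/(N+1)$. Given $U_e$, the variable $\Pi(e)-1$ is a sum of $N-1$ Bernoulli$(U_e)$ indicators. Two of them are independent unless their pairs form a triangle with $e$, so each has at most one dependent partner. Therefore
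\[
\E[(\widehat U-U_e)^2\mid U_e]\le2u/N+N^{-2}.
\]

Suppose that $u\ge1/N$. If $|\widehat U-U_e|\le u/2$, then \eqref{eq:iso1} gives $|\widehat Y^0_e-Y_e|\le C|\widehat U-U_e|/u$. The opposite event has conditional probability at most $12/(Nu)$, and on it $|\widehat Y^0_e-Y_e|\le C\sqrt{\log n}$. So for $p=1,2$,
\[
\E\big[|\widehat Y^0_e-Y_e|^p\mid U_e\big]\le C(Nu)^{-p/2}+\frac{C(\log n)^{p/2}}{Nu}.
\]
By the sub-Gaussian tail bound, the event $u<1/N$ contributes at most $C(\log n)^{p/2}/N$. Integrating over $u$ gives both claims.
\end{proof}

\section{Lower bounds}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:low}(ii)]
Fix $i$. For unit $u$ we have $\E\sqrt d|\ip u{x_j}|\ge c$. By symmetrization and contraction, the expected supremum over unit $u$ of the deviation of $\sum_{j\ne i}\sqrt d|\ip u{x_j}|$ from its mean is at most $4\sqrt{nd}$. So if $d/n$ is small, then with probability at least $0.95$,
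\begin{equation}\label{eq:l1}
\sum_{j\ne i}\sqrt d\,|\ip u{x_j}|\ge c_0n|u|\qquad\text{for all }u\in\R^d .
\end{equation}

Condition on points $(x_j)_{j\ne i}$ satisfying \eqref{eq:l1}. Then $\Pi$ is determined by the signs of at most $n^3$ affine functions of $x_i$. Under stereographic projection, these become the signs of quadratic polynomials in $d-1$ variables. So $\Pi$ takes at most $(8\mathrm en^3/(d-1))^{d-1}$ values.

Put $\eta=(d-1)/(80\mathrm en^3)$. Call $i$ \emph{accurate} if the given estimator $\widetilde Y$ satisfies $\sum_{j\ne i}|\widetilde Y_{ij}-Y_{ij}|\le c_0n\eta/2$. For each value of $\Pi$, the positions $x_i$ that produce this value and make $i$ accurate form a set of diameter at most $\eta$, by \eqref{eq:l1}. Such a set has spherical measure at most $\eta^{d-1}$. Hence $i$ is accurate with probability at most $0.05+10^{-(d-1)}\le0.15$. By Markov's inequality, with probability at least $0.7$ at least half of the indices are not accurate. In that case $\err_1\ge c_0\eta/4$.
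\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Adding a constant to all entries does not change the ranks. Let $\partial=\sum_e\partial_e$, and let $J_0$ be the all-ones matrix with its diagonal removed. The density \eqref{eq:density} satisfies $\int\partial^2p=0$, so
\[
\int\frac{(\partial p)^2}p=-\E\,\partial^2\log p=\frac{d-n-1}{2d}\,\E\tr(G^{-1}J_0G^{-1}J_0)\le N\,\E\lambda^{-2}\le C_\delta N .
\]
The last step uses \eqref{eq:lambdamin} with $s=c_\delta\sqrt n$, together with \eqref{eq:inverse}. Thus shifting all entries by $t$ changes the law of $Y$ by at most $C_\delta n|t|$ in total variation.

Let $\mathcal A$ be the set of $Y$ for which a given estimator has $\err_1<t/2$. Its shifts by $0$, $t$ and $2t$ are disjoint. Therefore $3\Pp(\mathcal A)\le1+3C_\delta nt$. Take $t=1/(6C_\delta n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}(ii)]
Let $z$ be a function of the ranks, and let $\eta=cn^{-3}$. Let $\mathcal A_i$ be the event that some similarity $S$ satisfies $\sum_j|Sz_j-x_j|^2\le n\eta^2$ and $|Sz_i-x_i|\le2\eta$. Condition on $(x_j)_{j\ne i}$. With high probability, these points have empirical covariance at least $c_0I$.

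Suppose that two positions $x_i$ and $x_i'$ give the same ranks and both realize $\mathcal A_i$, with similarities $S$ and $S'$. The affine map $S'S^{-1}$ moves the points $Sz_j$, $j\ne i$, by $O(\eta)$ in root mean square. These points are bounded and have covariance at least $c_0I/2$. So the map moves every point of a bounded set by $O(\eta)$, and hence $|x_i-x_i'|\le C\eta$.

The ranks are determined by the signs of at most $n^3$ quadratic polynomials in $x_i$. Therefore
\[
\Pp(\mathcal A_i)\le(8\mathrm en^3/d)^d(C\eta)^d+o(1)\le1/5
\]
when $c$ is small. If $\operatorname{\mathsf{loss}}(z)<\eta$, then $\mathcal A_i$ holds for at least $3n/4$ indices. This has probability at most $4/15$.
\end{proof}

\section{Additional proofs for Euclidean domains}\label{app:euclid}

\subsection{The limit of the near ties}

\begin{proof}[Proof of Proposition~\ref{prop:euclidrows}]
Let $\chi(y_1,\dots,y_4)$ be the indicator of $0<|y_1-y_2|-|y_3-y_4|\le\eps$. Its average over any one argument is at most $C\eps$. So Lemma~\ref{lem:codegree} applies with a constant $M$.

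Fix a continuous function $F$ on $\overline\Omega^4$ and two positions $a,b\in[4]$, possibly equal. Define the $n\times n$ matrix
\[
\mathbf M_{ii'}=\frac1\mu\sum_{r:\ r_a=i,\ r_b=i'}(F\chi)(x_{r_1},\dots,x_{r_4}),
\]
where the sum runs over quadruples of distinct indices. After division by $\mu$, each of the three sums in the proposition is a finite sum of bilinear forms with matrices of this type. The arguments of these forms are the coordinates of $(v_i)$ and the vector $(|v_i|)$.

\emph{Step 1: averaging.} Choose a position $k\notin\{a,b\}$. For a map $\pi:[n]\to[4]$, let $\mathbf M^\pi$ keep only the quadruples with $\pi(r_m)=m$ for all $m$. Then $\mathbf M$ is $4^4$ times the average of $\mathbf M^\pi$ over all $\pi$.

Fix $\pi$ and condition on the points outside $\pi^{-1}(k)$. For $l\in\pi^{-1}(k)$, let $A_l$ and $B_l$ have one row for each retained near tie with $r_k=l$. In $A_l$ this row is $F$ times the $r_a$-th coordinate vector, and in $B_l$ it is the $r_b$-th coordinate vector. As in the proof of Lemma~\ref{lem:rows}, Lemma~\ref{lem:bernstein} applies with $m=CM$. So $\mathbf M^\pi$ is within $CK^{-1/2}$ of its conditional mean, except with probability $2n^{-8}$. The deviation is always at most $Cn^4$. Averaging over $\pi$ and applying Markov's inequality, with high probability
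\[
\|\mathbf M-\mathbf M'\|\le CK^{-1/2}.
\]
Here $\mathbf M'$ is obtained from $\mathbf M$ by replacing $F\chi$ with its average over the $k$-th argument.

That average is $O(\eps)$. Define the bounded function $F_{ab}^\eps=\eps^{-1}\E[F\chi\mid y_a,y_b]$, where the $y_m$ are independent with density $\varrho$. Apply Hoeffding's inequality to the remaining free indices, in its $U$-statistic form when $a=b$. With high probability, uniformly in $i\ne i'$,
\[
\mathbf M'_{ii'}=\frac{F^\eps_{ab}(x_i,x_{i'})+o(1)}n\quad(a\ne b),\qquad\mathbf M'_{ii}=F^\eps_{aa}(x_i)+o(1)\quad(a=b).
\]
The other entries vanish.

\emph{Step 2: letting $\eps\to0$.} Let $\nu$ be the measure on exact ties defined by
\[
\int F\dd\nu=\int F(y,y+\rho u,y',y'+\rho u')\,\varrho(y)\varrho(y+\rho u)\varrho(y')\varrho(y'+\rho u')\,\rho^{2d-2}\dd y\dd y'\dd u\dd u'\dd\rho,
\]
where $u,u'$ range over the unit sphere and $\rho>0$. Let $F_{ab}$ be the density of the $(a,b)$-marginal of $F\nu$ with respect to $\varrho\otimes\varrho$, or with respect to $\varrho$ if $a=b$.

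Write $y_k$ in polar coordinates about the other point of its pair. Then $F^\eps_{ab}$ is given by the same integral as $F_{ab}$, except that the radius of $y_k$ is shifted by an amount averaged over an interval of length $\eps$. Translations are continuous in $L^1$, so $F^\eps_{ab}\to F_{ab}$ in $L^1$. By boundedness, the convergence also holds in $L^2$. When $a=b$, choose $k$ in the pair that does not contain $a$. The convergence is then uniform in $y_a$.

Bounding the operator norm by the Frobenius norm in the case $a\ne b$, we conclude the following. With high probability, $\mathbf M$ is within $CK^{-1/2}$ in operator norm of
\[
\big(n^{-1}F_{ab}(x_i,x_{i'})\1\{i\ne i'\}\big)_{i,i'}\quad(a\ne b),\qquad\operatorname{diag}\big(F_{aa}(x_i)\big)\quad(a=b).
\]

This proves the first bound of the proposition, since the $F_{ab}$ are bounded. Exchanging the two pairs preserves $\nu$ and $\tau_r$ and reverses the sign of $\ell_r$. So the limiting matrices in $\sum_r\tau_r\ell_r$ cancel, which proves the second bound. For the third, we have obtained
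\begin{equation}\label{eq:form}
\Big|\frac1\mu\sum_r\ell_r^2-\sum_iv_i^\top\mathbf D(x_i)v_i-\frac1n\sum_{i\ne i'}v_i^\top\mathbf K(x_i,x_{i'})v_{i'}\Big|\le\frac C{\sqrt K}\|v\|^2 .
\end{equation}
Here $\mathbf D$ and $\mathbf K$ are bounded matrix-valued functions. They are the multiplicative and integral parts of the following quadratic form on vector fields $w\in L^2(\varrho)$:
\[
\mathcal Q(w)=\int\big(\ip{w(y_1)-w(y_2)}{y_1-y_2}-\ip{w(y_3)-w(y_4)}{y_3-y_4}\big)^2\dd\nu .
\]
Explicitly, with $\varpi$ the density of $|x_1-x_2|$,
\[
\mathbf D(y)=4\int\rho^{d+1}uu^\top\varrho(y+\rho u)\,\varpi(\rho)\dd u\dd\rho .
\]
Every point of $\Omega$ is the apex of a truncated cone of fixed shape inside $\Omega$. Hence $\mathbf D\succeq cI$.

\emph{Step 3: the spectral gap.} Suppose that $\mathcal Q(w)=0$. Then $\ip{w(y)-w(y')}{y-y'}$ is almost everywhere a function of $|y-y'|$ alone. Mollifying $w$ preserves this property away from the boundary. For the mollified field, letting $y'\to y$ shows that $u^\top\nabla w(y)u$ depends neither on $y$ nor on the unit vector $u$. A field whose symmetrized gradient is a constant multiple of the identity is an infinitesimal similarity. Removing the mollification, we see that the null space of $\mathcal Q$ consists of the infinitesimal similarities. It has dimension $m_0=1+d(d+1)/2$.

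The operator with kernel $\mathbf D(y)^{-1/2}\mathbf K(y,y')\mathbf D(y')^{-1/2}$ is Hilbert--Schmidt. Since $\mathcal Q\ge0$, its spectrum lies in $[-1,\infty)$. The eigenvalue $-1$ has multiplicity $m_0$, and the rest of the spectrum is bounded away from $-1$.

The eigenvalues of the corresponding empirical matrix converge to those of the operator. Indeed, as in \citet{koltchinskii}, we can approximate the kernel in $L^2$ by a finite spectral sum. The law of large numbers then applies both to the Gram matrix of the eigenfunctions and to the Frobenius norm of the remainder.

Combining this with \eqref{eq:form}, there is $c_1>0$ such that, for large $K$, with high probability the form $\mathcal Q_n(v)=\mu^{-1}\sum_r\ell_r^2$ has at most $m_0$ eigenvalues below $4c_1$. On the $m_0$-dimensional space $\cS$, each $\ell_r$ is a fixed multiple of $|x_i-x_j|^2-|x_k-x_l|^2$. So $\mathcal Q_n(v)\le C\eps^2\|v\|^2$ there.

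Finally, let $v\perp\cS$ be a unit vector. The space $\cS\oplus\R v$ has dimension $m_0+1$, so it contains a unit vector on which $\mathcal Q_n\ge4c_1$. By the triangle inequality for $\sqrt{\mathcal Q_n}$, we get $\sqrt{\mathcal Q_n(v)}\ge2\sqrt{c_1}-C\eps\ge\sqrt{c_1}$.
\end{proof}

\subsection{Consistency}

\begin{proof}[Proof of Lemma~\ref{lem:consistency}]
Almost surely the sample is dense in $\overline\Omega$. Take ordinal embeddings along any subsequence of $n$, normalized to have $z_1=0$ and diameter one. It suffices to find a further subsequence along which $\max_i|z_i-F(x_i)|\to0$ for some similarity $F$.

Suppose that $|x_i-x_j|\le\delta$ and $|z_i-z_j|\ge\eta$. Then every $2\delta$-separated subset of the sample is mapped to an $\eta$-separated subset of the unit ball. For large $n$, this forces $c/\delta\le(3/\eta)^d$. So the maps $x_i\mapsto z_i$ are asymptotically equicontinuous. Along a subsequence they converge uniformly to a continuous nonconstant map $F:\overline\Omega\to\R^d$. By continuity, $F$ weakly preserves the order of distances and maps equal distances to equal distances. Hence
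\[
|F(y)-F(y')|^2=\psi(|y-y'|)
\]
for a bounded function $\psi$.

Let $\varphi$ be smooth, compactly supported in $\Omega$, and of integral zero. Integrating this identity against $\varphi(y')$ shows that $y\mapsto\ip{F(y)}{\int F\varphi}$ is a constant plus a convolution with $\varphi$. It is therefore smooth. The vectors $\int F\varphi$ span the directions of the affine hull of $F(\Omega)$, so $F$ is smooth on $\Omega$. Letting $y'\to y$ shows that $|\nabla F(y)u|$ is the same for all $y$ and all unit $u$. Thus $F$ is a constant multiple of a local isometry of a connected open subset of $\R^d$, and hence a similarity.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Arias-Castro(2017)]{ariascastro}
E.~Arias-Castro. Some theory for ordinal embedding. \emph{Bernoulli}, 23, 2017.

\bibitem[Bakry and Ledoux(1996)]{bakryledoux}
D.~Bakry and M.~Ledoux. L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. \emph{Invent. Math.}, 123, 1996.

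\bibitem[Bubeck et~al.(2016)]{bder}
S.~Bubeck, J.~Ding, R.~Eldan, and M.~Z. R\'acz. Testing for high-dimensional geometry in random graphs. \emph{Random Structures Algorithms}, 49, 2016.

\bibitem[Coda et~al.(2026)]{coda}
Coda et al. Work on spherical ordinal embedding, 2026, as cited by Mao and Wee (2026).

\bibitem[Davidson and Szarek(2001)]{davidson}
K.~R. Davidson and S.~J. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I, 2001.

\bibitem[Du et~al.(2026a)]{du1}
H.~Du, C.~Mao, N.~Sun, Y.~Wu, and J.~Xu. Resolution of the detection threshold conjecture for random geometric graphs in the $d>n$ regime. arXiv:2607.02013, 2026.

\bibitem[Du et~al.(2026b)]{du2}
H.~Du, C.~Mao, N.~Sun, Y.~Wu, and J.~Xu. Sharp detection thresholds for random geometric graphs with polynomial average degrees. arXiv:2610.08517, 2026.

\bibitem[Ellenberg and Jain(2019)]{ellenbergjain}
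J.~S. Ellenberg and L.~Jain. Convergence rates for ordinal embedding. Preprint, 2019.

\bibitem[Goyal et~al.(1998)]{goyal}
V.~K. Goyal, M.~Vetterli, and N.~T. Thao. Quantized overcomplete expansions in $\R^N$: analysis, synthesis, and algorithms. \emph{IEEE Trans. Inform. Theory}, 44, 1998.

\bibitem[H\'ajek et~al.(1999)]{hajek}
J.~H\'ajek, Z.~\v Sid\'ak, and P.~K. Sen. \emph{Theory of Rank Tests}. Academic Press, second edition, 1999.

\bibitem[Hoff et~al.(2014)]{hoff}
P.~D. Hoff, X.~Niu, and J.~A. Wellner. Information bounds for Gaussian copulas. \emph{Bernoulli}, 20, 2014.

\bibitem[Hunter et~al.(2026)]{hunter}
Z.~Hunter, A.~Milojevi\'c, and B.~Sudakov. Distinguishability threshold for random geometric graphs. arXiv:2607.22480, 2026.

\bibitem[Jacques et~al.(2013)]{jacques}
L.~Jacques, J.~N. Laska, P.~T. Boufounos, and R.~G. Baraniuk. Robust 1-bit compressive sensing via binary stable embeddings of sparse vectors. \emph{IEEE Trans. Inform. Theory}, 59, 2013.

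\bibitem[Jain et~al.(2016)]{jain}
L.~Jain, K.~Jamieson, and R.~Nowak. Finite sample prediction and recovery bounds for ordinal embedding. In \emph{NeurIPS}, 2016.

\bibitem[Jamieson and Nowak(2011)]{jamieson}
K.~Jamieson and R.~Nowak. Low-dimensional embedding using adaptively selected ordinal data. In \emph{Allerton Conference}, 2011.

\bibitem[Kleindessner and von Luxburg(2014)]{kvl}
M.~Kleindessner and U.~von Luxburg. Uniqueness of ordinal embedding. In \emph{COLT}, 2014.

\bibitem[Koltchinskii and Gin\'e(2000)]{koltchinskii}
V.~Koltchinskii and E.~Gin\'e. Random matrix approximation of spectra of integral operators. \emph{Bernoulli}, 6, 2000.

\bibitem[Kruskal(1964)]{kruskal}
J.~B. Kruskal. Multidimensional scaling by optimizing goodness of fit to a nonmetric hypothesis. \emph{Psychometrika}, 29, 1964.

\bibitem[Mao and Wee(2026)]{maowee}
C.~Mao and T.~L.~H. Wee. Optimal detection of geometry in random graphs and kernel matrices at critical thresholds. arXiv:2610.15272, 2026.

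\bibitem[Mao et~al.(2026)]{maowuxu}
C.~Mao, Y.~Wu, and J.~Xu. Random geometric graphs with smooth kernels: sharp detection threshold and a spectral conjecture. arXiv:2602.14998, 2026.

\bibitem[Muirhead(1982)]{muirhead}
R.~J. Muirhead. \emph{Aspects of Multivariate Statistical Theory}. Wiley, 1982.

\bibitem[Pisier(1986)]{pisier}
G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, 1986.

\bibitem[R\'acz and Richey(2019)]{raczrichey}
M.~Z. R\'acz and J.~Richey. A smooth transition from Wishart to GOE. \emph{J. Theoret. Probab.}, 32, 2019.

\bibitem[Shepard(1962)]{shepard62}
R.~N. Shepard. The analysis of proximities: multidimensional scaling with an unknown distance function. \emph{Psychometrika}, 27, 1962.

\bibitem[Shepard(1966)]{shepard66}
R.~N. Shepard. Metric structures in ordinal data. \emph{J. Math. Psych.}, 3, 1966.

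\bibitem[Stannat(2000)]{stannat}
W.~Stannat. On the validity of the log-Sobolev inequality for symmetric Fleming--Viot operators. \emph{Ann. Probab.}, 28, 2000.

\bibitem[Tropp(2012)]{tropp}
J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 12, 2012.

\bibitem[Tu et~al.(2016)]{tu}
S.~Tu, R.~Boczar, M.~Simchowitz, M.~Soltanolkotabi, and B.~Recht. Low-rank solutions of linear matrix equations via Procrustes flow. In \emph{ICML}, 2016.

\bibitem[Vershynin(2018)]{vershynin}
R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem[Warren(1968)]{warren}
H.~E. Warren. Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.}, 133, 1968.

\end{thebibliography}

\end{document}
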